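# Designing lattice proteins with a provably trainable variational algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational quantum algorithms (VQAs) have been used to find hydrophobic/polar sequences that minimize the energy of a target lattice structure with $N$ beads, $N_{\rm H}$ of them hydrophobic. So far, the evidence is empirical and confined to two-dimensional chains with $N\le29$. Here, we give a VQA with a guarantee for every target and chain length, including training and noise. It uses one layer of rotations, polynomially many shots and a classical decoder, and it tolerates error rates that do not decrease with $N$. On the square lattice, it returns an optimal sequence with probability arbitrarily close to one. On the cubic lattice, where the problem is NP-hard, it misses the optimum by at most $4N_{\rm H}^{2/3}$ contacts. The best earlier polynomial-time guarantee allows an error equal to a fixed fraction of the optimum. We also prove that achieving an error of $N^{2/3-\epsilon}$ is NP-hard for every $\epsilon>0$. Our circuit is classically simulable, so we claim no quantum speedup. Rather, no polynomial-time quantum algorithm has a better worst-case error exponent unless $\mathsf{NP}\subseteq\mathsf{BQP}$.

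## I. Introduction

VQAs pair a parameterized quantum circuit with a classical optimizer and are a leading approach to optimization on noisy devices [1]. Two obstacles limit their reach. Training is NP-hard in general [2], and noise erases the output of deep circuits [3]. Good performance on small instances therefore says little about large ones.

One application is protein design in the hydrophobic/polar (HP) model [4]. Its first step, sequence optimization, minimizes the energy of a target structure at fixed composition [5]. Irbäck *et al.* solved two-dimensional instances with $N\le20$ on a quantum annealer and with $N\le64$ using a hybrid solver [6]. Linn *et al.* brought the problem to gate-based devices [7]. Their best version of the quantum approximate optimization algorithm (QAOA) had success probability at least 0.95 for $N\le16$ without noise, but its depth exceeded 2000 and it failed under noise. Their hardware-efficient ansatz (HEA), trained in simulation, exceeded a 10% hardware success rate on 17 of 22 instances with $N\le29$. They identified parameter determination as the obstacle to larger systems. Later work has removed penalty terms from QAOA for the related folding problem [8].

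Rigorous results are available on the classical side. Without the composition constraint, related design problems can be solved efficiently [9,10]. With it, Hart obtained half the optimal number of contacts [9]. Berman *et al.* [11] gave an exact $O(NN_{\rm H})$ algorithm for the square lattice. For the cubic lattice, they proved NP-hardness and gave a scheme that attains a fraction $1-\epsilon$ of the optimum in polynomial time for each fixed $\epsilon$. To our knowledge, this remains the strongest guarantee, classical or quantum.

In this paper, we construct a VQA whose training provably converges on the noisy device itself. It solves every square-lattice instance, including those of Ref. [7]. On the cubic lattice, it reduces the guaranteed error from a volume term, of order $\epsilon N_{\rm H}$, to a surface term, $4N_{\rm H}^{2/3}$. We then show that the exponent $2/3$ is optimal.

Section II describes the algorithm, and Sec. III states and proves the results. Sections IV and V discuss their scope. Two appendices construct the target structures used in the hardness proof.

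## II. Methods

### A. HP lattice proteins

A target is a self-avoiding chain of $N\ge3$ beads on $\mathbb Z^2$ or $\mathbb Z^3$. A contact is a pair of beads at unit distance that are not bonded. The contacts form the edge set $\mathcal E$ of the contact graph. A sequence is specified by its set $S$ of H beads. Its energy is $E_{\rm HP}=-e(S)$, where $e(S)$ counts the contacts inside $S$. Writing $k=N_{\rm H}\ge1$, we seek $e^*=\max_{|S|=k}e(S)$.

An inner bead has at most two contacts on the square lattice and four on the cubic lattice. An end bead may have one more.

On the square lattice, we run the algorithm once for each of the at most four feasible choices of the two end letters and keep the best result. In each run, the end beads are removed and $k$ is reduced accordingly. Bead $i$ then feels a field $h_i$, equal to its number of contacts with H end beads. Up to a constant, both lattices are covered by

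$$
e(S)=\big|\{ij\in\mathcal E: i,j\in S\}\big|+\sum_{i\in S}h_i,\qquad \deg(i)+h_i\le\Delta. \tag{1}
$$

Here $\Delta=2$ on the square lattice, while $\Delta=5$ and $h_i=0$ on the cubic lattice.

### B. HP sequence optimization in concave form

Reference [7] trains the HEA on the mean of $-e(S)+\lambda(|S|-k)^2$, with $\lambda=1.1$. This objective can be rugged. In a hairpin, every bead has at most one contact, so changing one letter of a feasible sequence raises the objective by at least $\lambda-1$. All $\binom Nk$ feasible sequences are then strict local minima among product distributions.

We use instead the Lovász extension [12] of $e$,

$$
F(x)=\sum_{ij\in\mathcal E}\min(x_i,x_j)+\sum_ih_ix_i. \tag{2}
$$

It is concave and equals $e(S)$ at the indicator vector of $S$. Call $x$ feasible if $0\le x_i\le1$ and $\sum_ix_i\le k$. The maximum $F^*$ over feasible $x$ satisfies $F^*\ge e^*$. Konar and Sidiropoulos used this relaxation to find dense subgraphs, with heuristic rounding [13].

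Introduce multipliers $y_{ij}=1-y_{ji}\in[0,1]$ for the contacts and $\mu,\alpha_i,\beta_i\in[0,\Delta]$ for the constraints, collectively denoted by $u$. Define

$$
\Lambda(x;u)=\sum_{ij\in\mathcal E}(y_{ij}x_i+y_{ji}x_j)+\sum_ih_ix_i+\mu\Big(k-\sum_ix_i\Big)+\sum_i\big[\alpha_i(1-x_i)+\beta_ix_i\big]. \tag{3}
$$

For feasible $x$, we have $\Lambda(x;u)\ge F(x)$ for all $u$. The function $\Lambda$ is affine in $x$, with slopes

$$
g_i=h_i+\sum_{j:\,ij\in\mathcal E}y_{ij}-\mu-\alpha_i+\beta_i,\qquad |g_i|\le2\Delta. \tag{4}
$$

### C. Quantum circuit and noise model

Each bead is assigned one qubit. The circuit applies $R_y(\theta_i)$ to $|0\rangle$, with $\theta_i\in[0,\pi]$, and measures a bit $b_i$. This is the HEA of Ref. [7] with only the final $R_y$ layer active.

We assume that, conditioned on all earlier shots, $b_i=1$ with probability $P_i(\theta_i)$, where

$$
P_i(0)\le\frac{1-\kappa}2,\qquad P_i(\pi)\ge\frac{1+\kappa}2,\qquad |P_i(\theta)-P_i(\theta')|\le|\theta-\theta'|. \tag{5}
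$$

The algorithm knows only the contrast bound $\kappa\in(0,1]$. The responses $P_i$ may differ between qubits, and the bits within a shot may be arbitrarily correlated.

As long as some contrast remains, this model covers depolarization, relaxation, asymmetric readout errors, moderate coherent rotation errors and correlated Pauli errors. For example, depolarization with probability $p$ and readout flips with probability $p'$ give $\kappa=(1-p)(1-2p')$.

### D. Optimizing VQA parameters

Training consists of $T$ steps with one shot each, starting from arbitrary values in the allowed intervals. After a shot, we set $z_i=\frac12+(b_i-\frac12)/\kappa$ and update simultaneously

$$
\begin{aligned}
\theta_i&\leftarrow\theta_i+\frac{g_i}{\Delta\sqrt T}, &
y_{ij}&\leftarrow y_{ij}-\frac{\kappa(z_i-z_j)}{\sqrt T}, &
\mu&\leftarrow\mu-\frac{\kappa\Delta\,(k-\sum_iz_i)}{N\sqrt T},\\
\alpha_i&\leftarrow\alpha_i-\frac{\kappa\Delta(1-z_i)}{\sqrt T}, &
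\beta_i&\leftarrow\beta_i-\frac{\kappa\Delta z_i}{\sqrt T}.
\end{aligned} \tag{6}
$$

Each variable is then clipped to its interval.

Primal-dual training of VQAs was proposed by Le and Kekatos, who left its convergence open [14]. Our analysis follows online and stochastic mirror descent [15,16]. The angle update omits the factor $P_i'(\theta_i)$ of the true gradient, an idea known from regression with an unknown link function [17]. This makes calibration of the responses unnecessary.

### E. Decoding the measurements

We rank the beads by how often they were read as 1 during training, and let $Q_j$ be the top $j$ beads. We form the upper concave envelope of the points $(j,e(Q_j))$ and take consecutive vertices $A\subsetneq B$ of it with $|A|\le k\le|B|$. Similar nested sets appear in Ref. [18]. With $L=B\setminus A$ and $r=k-|A|$, the value of the envelope at $k$ is

$$
V=e(A)+\frac r{|L|}\,[e(B)-e(A)]. \tag{7}
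$$

The output consists of $A$ and $r$ beads of $L$, chosen in three steps.

1. Partition $L$ into pieces $C$, with gains $G(C)=e(A\cup C)-e(A)$.
2. Add whole pieces in order of decreasing $G(C)/|C|$ until the next one does not fit.
3. Arrange the beads of that last piece on a circle, and add the best arc with the number of beads still needed.

On the cubic lattice, the pieces are the intersections of $L$ with a grid of cubes with $a=\lceil k^{1/3}\rceil$ sites per side. Among the $a$ shifts of the grid along $(1,1,1)$, we use the one that separates the fewest contacts of $L$. The last piece is ordered lexicographically.

On the square lattice, the pieces are the connected components of $L$ in the contact graph. They are paths or rings and are taken in their natural order. The result is compared with one further candidate, described in Sec. III C.

## III. Results

Let $c_\delta=9+\sqrt{2\ln(1/\delta)}$.

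**Theorem 1.** *For every target, every $N_{\rm H}$ and every device obeying Sec. II C, the following hold with probability at least $1-\delta$.*

*(a) On the cubic lattice, $T=\lceil(25Nc_\delta/\kappa)^2N_{\rm H}^{-4/3}\rceil$ shots yield a sequence with $N_{\rm H}$ H beads and*

$$E_{\rm HP}\le E_{\rm HP}^{\min}+4N_{\rm H}^{2/3}.$$

*(b) On the square lattice, at most four runs of $T=\lceil(2N^2c_\delta/\kappa)^2\rceil$ shots yield an optimal sequence.*

*The classical work is $O(N)$ per shot, plus polynomial time for decoding.*

**Theorem 2.** *For every fixed $\epsilon>0$, it is NP-hard to find, for a given cubic-lattice target and $N_{\rm H}$, a sequence with $N_{\rm H}$ H beads and $E_{\rm HP}\le E^{\min}_{\rm HP}+N^{2/3-\epsilon}$.*

Since $N_{\rm H}\le N$, Theorem 2 also applies to an error of $N_{\rm H}^{2/3-\epsilon}$. We first analyze the training, then the two lattices, and finally prove Theorem 2.

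### A. Convergence under noise

**Lemma 1.** *With probability at least $1-\delta$, we have $V\ge F^*-\varepsilon_T$, where $\varepsilon_T=N\Delta c_\delta/(\kappa\sqrt T)$.*

*Proof.* Superscripts $t$ label the steps, and $\bar z$ is the mean of the $z^t$. Put $U=N\Delta\sqrt T/\kappa$. The conditional mean of $z_i^t$ is $X_i(\theta_i^t)$, where $X_i=\frac12+(P_i-\frac12)/\kappa$. Both $z_i$ and $X_i$ lie in an interval of length $1/\kappa$ that contains $[0,1]$.

*Multipliers.* Consider one multiplier $v\in[0,D]$ whose coefficient $a_t$ in $\Lambda(z^t;u)$ obeys $|a_t|\le J$. With step size $\gamma=D/(J\sqrt T)$, every $w\in[0,D]$ satisfies

$$(v^{t+1}-w)^2\le(v^t-w)^2-2\gamma a_t(v^t-w)+\gamma^2J^2.$$

Summation gives $\sum_ta_t(v^t-w)\le DJ\sqrt T$.

Equation (6) uses these step sizes, with $(D,J)=(1,1/\kappa)$ for $y_{ij}$, $(\Delta,1/\kappa)$ for $\alpha_i$ and $\beta_i$, and $(\Delta,N/\kappa)$ for $\mu$. As $|\mathcal E|\le N\Delta/2$,

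$$
\sum_t\Lambda(z^t;u^t)\le T\min_u\Lambda(\bar z;u)+\tfrac72U. \tag{8}
$$

*Angles.* Let $x^*$ be a feasible maximizer of $F$. Set $\psi_i=x_i^*-X_i$, extended by constants outside $[0,\pi]$. This function is bounded in magnitude by $1/\kappa$, has Lipschitz constant $1/\kappa$, and satisfies $\psi_i(0)\ge0\ge\psi_i(\pi)$.

Because of these signs, clipping the angle never decreases $\Psi_i(\theta)=\int_0^\theta\psi_i$. Hence

$$\Psi_i(\theta_i^{t+1})\ge\Psi_i(\theta_i^t)+\frac{g_i^t\,\psi_i(\theta_i^t)}{\Delta\sqrt T}-\frac2{\kappa T}.$$

The function $\Psi_i$ varies by at most $\pi/\kappa$ on $[0,\pi]$, so

$$
\sum_{t,i}g_i^t\,[x_i^*-X_i(\theta_i^t)]\le(\pi+2)U. \tag{9}
$$

*Shot noise.* Given the past, $\sum_ig_i^t[X_i(\theta_i^t)-z_i^t]$ has mean zero and lies in an interval of length $I=2N\Delta/\kappa$. By the Azuma–Hoeffding inequality, a sum of $T$ such terms exceeds $w$ with probability at most $e^{-2w^2/(TI^2)}$. With probability at least $1-\delta$, therefore,

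$$
\sum_{t,i}g_i^t\,[X_i(\theta_i^t)-z_i^t]\le\sqrt{2\ln(1/\delta)}\;U. \tag{10}
$$

Now $F^*\le\Lambda(x^*;u^t)=\Lambda(z^t;u^t)+\sum_ig_i^t(x_i^*-z_i^t)$. Averaging over $t$ and using Eqs. (8)–(10), we obtain

$$
F^*-\varepsilon_T\le\min_u\Lambda(\bar z;u)=F(\bar z)-\Delta\Big(\sum_i\bar z_i-k\Big)_+-\Delta\sum_i\big[(\bar z_i-1)_++(-\bar z_i)_+\big], \tag{11}
$$

where $(w)_+=\max(w,0)$.

*Feasibility.* Raise the negative entries of $\bar z$ to 0 and lower those above 1 to 1. If the sum then exceeds $k$, rescale the vector so that it equals $k$.

The function $F$ is nondecreasing in each coordinate, with slope at most $\Delta$. In the first operation, the penalty removed covers any growth of the composition penalty. In the other two, it covers the decrease in $F$. The resulting vector $x$ is thus feasible, with $F(x)\ge F^*-\varepsilon_T$.

These operations preserve the ranking, so every level set $\{i:x_i>\tau\}$ is one of the $Q_j$. For $\tau$ uniform in $[0,1]$, this set has mean size at most $k$ and mean value $F(x)$. The envelope is concave and nondecreasing, which gives $V\ge F(x)$. ∎

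### B. Sequence optimization on the cubic lattice

The next lemma applies to both lattices. Suppose that the last piece $C_0$ has $\ell$ beads, of which $j<\ell$ are needed, and define

$$
W=e(A)+\sum_{C\ \text{taken whole}}G(C)+\frac j\ell\,G(C_0). \tag{12}
$$

If no beads are needed, the terms involving $C_0$ are omitted.

**Lemma 2.** *Let $X$ be the number of contacts between different pieces, and let $d_f$ be the distance along the circle between the ends of a contact $f$ in $C_0$. The decoded set $S$ obeys*

$$
W\ge V-\frac{rX}{|L|},\qquad e(S)\ge W-\frac1\ell\sum_{f\subset C_0}d_f. \tag{13}
$$

*Proof.* The gains of all pieces sum to $e(B)-e(A)-X$. Filling a fraction $r/|L|$ of $L$ in order of decreasing gain per bead collects at least that fraction of this sum. This proves the first inequality.

A uniformly random arc of $j$ beads contains a given bead with probability $j/\ell$. It contains both ends of $f$ with probability at least $(j-d_f)/\ell$. Its mean gain is therefore at least $[jG(C_0)-\sum_fd_f]/\ell$. The best arc does at least as well, and contacts between pieces can only increase $e(S)$. ∎

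*Proof of Theorem 1(a).* The set $L$ contains at most $2|L|$ contacts. Indeed, all degrees are at most four, apart from an excess of one at each chain end. This excess is offset by the lexicographically first and last beads of $L$, which have at most three neighbors in $L$.

Each contact is separated by exactly one of the $a$ shifts. Hence $X\le2|L|/a$, and $W\ge V-2k/a$.

A lattice line contains at most $a$ beads of $C_0$. Each of the three directions therefore contributes at most $\ell(1-1/a)$ contacts. In lexicographic order, their distances $d_f$ are at most $1$, $a$ and $a^2$, respectively. Thus

$$\frac1\ell\sum_fd_f\le\Big(1-\frac1a\Big)(1+a+a^2)<a^2.$$

Since $1\le a/k^{1/3}\le2^{2/3}$ for every positive integer $k$,

$$
V-e(S)\le\frac{2k}a+a^2\le3\cdot2^{1/3}k^{2/3}<3.8\,k^{2/3}. \tag{14}
$$

The stated $T$ gives $\varepsilon_T\le0.2\,k^{2/3}$. Lemma 1 and $F^*\ge e^*$ complete the proof. ∎

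Shifted grids are a standard tool [19,20] and were applied to this problem in Ref. [11]. Such schemes usually solve each cell exactly, which forces the cells to be small. Here, the relaxation lets us accept or reject all cells but one as a whole, so their side can grow as $k^{1/3}$.

### C. Sequence optimization on the square lattice

With the end letters fixed, the contact graph consists of rings and paths, a structure also exploited in Ref. [11]. Fields occur only at the ends of paths. Call a path a bridge if its fields sum to two, and a tail if they sum to one.

A nonempty subset of a path has at least one more bead than it has internal contacts, and so does a nonempty proper subset of a ring. If there are $D$ bridges, it follows that

$$
e(S)-|S|\le D. \tag{15}
$$

Equality holds precisely when $S$ consists of all bridges, some whole rings, and initial segments of tails, starting from the end that carries the field.

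Let the bridges contain $n_b$ beads and the tails $n_t$. A set of size $k$ attaining equality exists if and only if some collection of rings has total size between $k-n_b-n_t$ and $k-n_b$. A subset-sum table decides this in $O(N^2)$ time. If such a set exists, it is the decoder's additional candidate.

*Proof of Theorem 1(b).* Consider the run whose end letters agree with an optimal sequence. It involves $N-2$ beads and has $\varepsilon_T\le1/N$. Since $X=0$, Lemmas 1 and 2 give $W\ge F^*-1/N$.

If no piece is split, or if $C_0$ is a path, then $e(S)\ge W-1+1/(N-2)>e^*-1$. Both $e(S)$ and $e^*$ are integers, so $S$ is optimal.

Otherwise, $C_0$ is a split ring and $e(S)=W-1$. Omitting or completing the ring gives sets $S^-$ and $S^+$ with $|S^-|<k<|S^+|$ and $e(S^\pm)-|S^\pm|=W-k$. Thus $W-k$ is an integer not exceeding $D$.

Suppose that $W-k\le D-1$. Let $S^\circ$ be the union of the bridges, for which $e(S^\circ)-|S^\circ|=D$. Mix its indicator vector with that of $S^-$ or $S^+$ so that the entries sum to $k$. The weight of $S^\circ$ in this mixture is at least $1/(N-2)$. Concavity gives $F^*\ge W+1/(N-2)$, a contradiction.

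Hence $e(S)=k+D-1$. By Eq. (15), either $S$ is optimal or the additional candidate exists and is optimal. ∎

### D. Optimality of the surface term

We prove Theorem 2 by reduction from CLIQUE [21], which also underlies the hardness of exact dense-subgraph search at bounded degree [22]. To obtain a large gap, we represent each vertex by a three-dimensional network and each edge by a two-dimensional bundle of weak links.

Let $\Gamma$ have $n$ vertices and $m$ edges, and let $c$ be the clique size sought. We may assume that $2\le c\le n$ and $m\ge\binom c2$. Adding a universal vertex and increasing $c$ by one if necessary, we may also assume that $\Gamma$ is connected. Fix an even integer $R\ge4n^2$.

*Construction.* A **body** has three nodes $(x,1),(x,2),(x,3)$ at each site $x\in\{1,\dots,R\}^3$, joined in a triangle. Node $(x,d)$ is also joined to $(x\pm\hat e_d,d)$ whenever these exist. On each face $x_d=1$ or $x_d=R$, the nodes $(x,d)$ are joined in pairs at neighboring sites. A body is connected and 4-regular.

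Take one body for each vertex of $\Gamma$. For the $f$th edge of $\Gamma$ and each site with $x_3=f$, insert a **port** in the edge $(x,1)(x,2)$ of each of the two corresponding bodies. Join these two ports by two parallel **links**. The result is a connected 4-regular multigraph $\mathcal H$.

Replace every original body edge by a path of $\ell$ edges, called a wire, with any port at its midpoint. Replace every link by a path of $2\ell-24$ edges. We call the resulting graph the **core**.

**Lemma 3.** *Let $q=200n^2$ and $\ell=24\cdot6400q^2$. In time polynomial in $n$ and $R$, one can construct a cubic-lattice target with $N=\Theta(n^5R^3)$ whose contact graph is the disjoint union of the core and a forest.*

The proof is given in Appendices A and B. A subdivided body has $M=(6\ell-3)R^3$ beads. Put

$$
\rho=\frac{2\ell}{2\ell-1},\qquad \eta=\frac{24}{2\ell-1}\le\frac1{48n^4},\qquad N_{\rm H}=cM+2R^2\binom c2(2\ell-25),
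$$

and let $\Phi(S)=e(S)-\rho|S|$. At fixed size, maximizing $\Phi$ is the same as maximizing $e$.

*Bodies.* Split the $j$th edge of each wire between its ends. The first end receives $\rho/4+(j-1)(\rho-1)$ and the second receives the remainder. Every share is at least $1/4$, and the shares of every bead sum to $\rho$.

If $S$ cuts $K_i$ edges of body $i$, that body therefore contributes at most $-K_i/4$ to $\Phi$. A complete body contributes zero.

*Links and forest.* A link that lies in $S$ together with both its ports contributes $(2\ell-24)-\rho(2\ell-25)=\eta$. Any other link has no more edges than inner beads in $S$ and contributes at most zero. The forest also contributes at most zero. Consequently,

$$
\Phi(S)\le\eta\cdot\#\{\text{links with both ports in }S\}-\tfrac14\sum_iK_i. \tag{16}
$$

If $\Gamma$ has a $c$-clique, its bodies and links form a set of size $N_{\rm H}$ with $\Phi=2\eta R^2\binom c2$. We claim that otherwise every set of that size has

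$$
\Phi(S)\le2\eta R^2\Big[\binom c2-\frac12\Big]. \tag{17}
$$

Suppose that Eq. (17) fails. Then $\Phi(S)>0$, and Eq. (16) gives $\sum_iK_i\le8\eta mR^2$.

*Each body is nearly full or nearly empty.* Call a site of a body broken if a wire incident to one of its nodes contains a cut edge. Every other site is either full or empty, meaning that all those wires lie inside $S$ or all lie outside it. Neighboring unbroken sites share a wire and have the same type.

A body has at most $2K_i\le\zeta R^2/3$ broken sites, where $\zeta=48\eta m$. Choose $y$ uniformly among the sites. Independently, choose $x$ uniformly either among all sites or in a fixed plane $x_3=f$. The route

$$x\to(x_1,x_2,y_3)\to(y_1,x_2,y_3)\to y$$

uses three lines of sites, each uniformly distributed among the $R^2$ lines in its direction. With probability at least $1-\zeta$, none contains a broken site, and $x$ and $y$ are then both full or both empty.

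With the first choice of $x$, the fractions of full and empty sites satisfy $p_{\rm full}^2+p_{\rm empty}^2\ge1-\zeta$. One of them is thus at least $1-\zeta$. Call the body selected if $p_{\rm full}\ge1-\zeta$. The second choice of $x$ shows that an unselected body has at most $2\zeta R^2$ ports in $S$ in any plane $x_3=f$.

*Counting.* Divide the inner beads of each wire equally between the sites of its two ends. Every site then accounts for $M/R^3$ beads, so a selected body has at least $(1-\zeta)M$ beads in $S$.

Since $R\ge4n^2$, we have $N_{\rm H}\le(c+\frac14)M$. Also $(n+1)\zeta<\frac34$. Hence at most $c$ bodies are selected. In the absence of a $c$-clique, they span at most $\binom c2-1$ edges of $\Gamma$. Equation (16) now gives

$$\Phi(S)\le2\eta R^2\Big[\binom c2-1+2\zeta m\Big].$$

As $2\zeta m\le24\eta n^4\le\frac12$, this contradicts the supposed failure of Eq. (17).

*The gap.* The two cases differ by at least

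$$
\eta R^2=\Theta\big(N^{2/3}n^{-22/3}\big) \tag{18}
$$

contacts. We may assume that $\epsilon<2/3$. Taking $R=4n^{\lceil3/\epsilon\rceil}$ keeps the construction polynomial and gives $N^\epsilon\ge n^9$. For large $n$, the gap exceeds $N^{2/3-\epsilon}$, so a sequence of that accuracy decides CLIQUE. This proves Theorem 2. ∎

## IV. Discussion

Theorem 1(b) turns the instance-dependent success rates of Ref. [7] into a guarantee for all chain lengths. It needs no two-qubit gates, penalty weight, parameter donation or noiseless pretraining.

Our success probability refers to the whole procedure, whereas Ref. [7] reports the probability of reading the solution in one shot of a trained circuit. The latter cannot stay constant as $N$ grows. With independent readout flips of probability $p'\le1/2$, no circuit produces a given bitstring with probability above $(1-p')^N$. Pooling the shots bead by bead avoids this decay.

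On the square lattice, the decoder does a substantial share of the work, and the classical algorithm of Ref. [11] remains much faster. The advance over classical results concerns the cubic lattice. There, either all contacts can trivially be made HH or $e^*\ge\lfloor N_{\rm H}/2\rfloor$. Theorem 1(a) thus gives a relative error of $O(N_{\rm H}^{-1/3})$ in polynomial time, in place of a constant. At fixed hydrophobic fraction, contrast and confidence, it uses $O(N^{2/3})$ shots.

The same error bound is attained deterministically by maximizing Eq. (2) as a linear program and decoding the solution. Together with Theorem 2, this shows that deeper circuits, other mixers and error correction cannot improve the worst-case exponent in polynomial time, unless $\mathsf{NP}\subseteq\mathsf{BQP}$.

For classical algorithms, the lower bound can be sharpened. With $R=4n^22^{\lceil\sqrt n\rceil}$ in Eq. (18), a polynomial-time algorithm with error $N^{2/3}/(\log N)^{15}$ would solve CLIQUE in time $2^{O(\sqrt n)}$. This would contradict the exponential time hypothesis [23].

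The results have several limitations. The bounds are worst-case, and their constants are not competitive for short chains. The noise model excludes drift and dependence of a qubit's response on other angles. If such effects shift each conditional probability by at most $\xi$, Eq. (10) acquires a bias that adds $2N\Delta\xi/\kappa$ to $\varepsilon_T$. Finally, we do not address whether an optimized sequence folds to its target, although this is known to hold for the instances of Ref. [7].

## V. Conclusion and outlook

A depth-one circuit, trained from single noisy shots and followed by a classical decoder, solves HP sequence optimization exactly in two dimensions and to within $4N_{\rm H}^{2/3}$ contacts in three. Any smaller error exponent is NP-hard to achieve. Constant factors, running times and typical instances remain as possible sources of quantum advantage.

Our hard targets are sparse, and it is open whether Theorem 2 holds for compact, designable structures. Larger alphabets are a further challenge, since general contact energies destroy the concavity of Eq. (2).

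## Code and data availability

This work is analytical. No simulations or hardware experiments were performed.

## Appendix A: Drawing the core on the lattice

The multigraph $\mathcal H$ has at most $4n$ vertices per site, and its edges join equal or neighboring sites. Fix an Euler tour of $\mathcal H$. It passes each vertex twice.

*Vertices.* Associate site $x$ with the block $qx+[0,q)^3$. Place its $j$th vertex, $0\le j<4n$, at

$$qx+\big(6j+4,\;6(x_3\bmod3)+4,\;0\big).$$

Give the vertex a horizontal **cross**, with four arms of length two. The first pass of the tour enters on the arm $-\hat e_1$ and leaves on $+\hat e_1$. The second enters on $-\hat e_2$ and leaves on $+\hat e_2$. The first two coordinates of every arm tip are even.

*Edges.* Assign each edge to the site $x$ of one of its ends, so that each site receives at most $16n$ edges. Give the edge a height $qx_3+w$. Here $1\le w\le144n<q$ encodes its index at $x$ together with $x_1\bmod3$ and $x_2\bmod3$.

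Run vertically from its two arm tips to this height. Join the two points horizontally, within the footprints of the two end blocks, through points with an odd first or second coordinate. At most $4q$ horizontal steps suffice, so the whole path has length at most $10q$.

These paths meet only at their ends, for the following reasons.

- Horizontal parts avoid crosses by their heights and other vertical parts by parity.
- Two horizontal parts at equal height belong to sites differing by at least three in $x_1$ or $x_2$, so their footprints are disjoint.
- A cross at $x$ and its vertical parts have heights in $(q(x_3-1),q(x_3+2))$. Two crosses with overlapping projections have values of $x_3$ differing by at least three, so their height ranges are disjoint.

*Lengths.* Magnify the drawing by $s=640q$. Every path now has even length at most $\ell_0=10qs=\ell/24$, and contains a magnified unit edge of length $s$.

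In the middle quarter of one such edge, insert up to $s/8$ rectangular teeth of unit width, unit spacing and height at most $s/4$. This adds any desired even length up to $s^2/16=4\ell_0$. The teeth stay within $s/4$ of the edge and at least $3s/8$ from its ends, so they meet no other edge or tooth.

We can therefore give body edges length $2\ell_0$, their halves at ports length $\ell_0$, and links length $4\ell_0-2$. Finally, magnify by 12. The lengths become $\ell$, $\ell/2$ and $2\ell-24$. The drawing now consists of straight **segments** of length 12 between **joints** in $12\mathbb Z^3$, and its points induce exactly the core in the lattice.

## Appendix B: Threading the chain through the core

For each core point $v$, we choose a lattice unit vector $u(v)$ perpendicular to all core edges at $v$. The chain passes through the **rung** $v-u(v),\,v,\,v+u(v)$, in that order. Core beads are bonded only to their own rung tips, so every core edge is a contact.

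Let $v$ and $v+t$ be consecutive points of the Euler tour, with rung vectors $u$ and $u'\ne u$. There are two ways to connect their rungs.

- **Plain step**, $u'=-u$: bond $v+u$ directly to $v+t+u$.
- **Twist**, $u'\perp u$: follow $v+u\to v+u-u'\to v+t+u-u'\to v+t-u'$.

*Joints.* The core edges at a joint are coplanar, so an admissible $u$ exists. At a cross we take $u=\hat e_3$. The steps into and out of a joint are plain, except on the second pass through a cross.

For that pass, place the cross at the origin and set $u(-\hat e_2)=\hat e_3$ and $u(\hat e_2)=-\hat e_3$. The chain bypasses the center along

$$(0,-1,1)\to(0,-1,2)\to(0,0,2)\to(0,1,2)\to(0,1,1).$$

*Segments.* On a segment $p_0,\dots,p_{12}$, the joints fix $u(p_1)$ and $u(p_{11})$. Make all steps plain except possibly $p_4\to p_5$ and $p_7\to p_8$. This fixes $u(p_4)$ and $u(p_8)$. Among the four admissible vectors, choose $u(p_5)=u(p_7)$ different from both.

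We obtain one closed chain through all core points. Open it by deleting the bond of one step $p_5\to p_6$.

*Self-avoidance and contacts.* Segments without a common joint are at least 12 apart. Within four steps of a joint, the core is planar and all rungs are perpendicular to its plane. The tips there form two translated copies of the core, and any bypass lies one layer above the upper copy.

Along a segment, tips have transverse offsets $(\pm1,0)$ or $(0,\pm1)$, while the extra beads of a twist have offsets $(\pm1,\pm1)$. The two possible twists are separated by the plane through $p_6$. Hence no lattice point is used twice, and each core bead is adjacent only to its core neighbors and its own tips.

The extra beads of a twist are adjacent only to the beads they are bonded to. The remaining contacts are therefore of two kinds:

1. the contact $(0,0,1)$–$(0,0,2)$ at each cross, whose upper bead has no other contact;
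2. translates by $\pm u$ of core edges whose ends have parallel rungs.

A cycle of noncore contacts could use only the second kind, and would be a translate of a cycle in the core. It would then include a translate of some $p_1p_2p_3$. But in each of the two translates of $p_1p_2p_3$, one edge is a bond. The noncore contacts thus form a forest.

The chain has a bounded number of beads per core point, so $N=\Theta(n\ell R^3)=\Theta(n^5R^3)$. This proves Lemma 3. ∎
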